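\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\chr}{char}

\title{Equality of \#CSP Partition Functions over Any Field:\\
Reduced Forms and Witnesses of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Young \cite{young}, extending theorems of Lov\'asz and of Cai and Govorov, proved that in characteristic 0
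a set of constraint functions is determined up to isomorphism by its \#CSP partition functions. We remove
the hypothesis on the field and find how large the instances must be. Over any field, two domain-weighted
constraint function sets have the same partition functions if and only if their reduced forms are
isomorphic. For domain size at most $q$ and arity at most $n$, where $n\ge2$, it suffices to compare
instances with at most $70q^n$ constraints. For every fixed $n$ this is optimal up to a constant factor.
The instances can be taken simple if $n\ge3$, and also if $n=2$ under a nondegeneracy condition that holds
for real functions with positive domain weights. In particular, every $q$-step graphon is forced by simple
graphs with $O(q^2)$ edges, and this order is best possible. The proof replaces Vandermonde interpolation
by low-degree polynomials that isolate one point of an orbit.
\end{abstract}

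\section{Introduction}

\paragraph{Lov\'asz-type theorems.}
The numbers $\hom(K,X)$, as $K$ ranges over all graphs, determine the graph $X$ \cite{lovasz67}. Weighted
versions of this theorem were proved by Lov\'asz \cite{lovasz06} for real edge weights and positive vertex
weights, by Schrijver \cite{schrijver} for complex edge weights, and by Cai and Govorov \cite{cg} for vertex
and edge weights in any field of characteristic 0. Young \cite{young} passed from weighted graphs to
counting constraint satisfaction problems (\#CSP). His main theorem says that, in characteristic 0, two
sets of constraint functions whose partition functions agree on all instances are isomorphic. He also
treats domain weights and simple instances. Two questions remain: what happens over other fields, and how
large an instance is needed to tell two sets apart?

\paragraph{Positive characteristic.}
Cai and Govorov gave counterexamples to their theorem in characteristic $p$. Brinke, Dawar and Pago
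\cite{bdp} recently showed that weighted homomorphism counts over a commutative semiring determine all
graphs exactly when the semiring embeds in a field of characteristic 0. These results do not say which
weighted structures become indistinguishable. For 0-1 valued structures without domain weights the answer
is known: one repeatedly restricts to the fixed points of an automorphism of order $p$, and the counts
modulo $p$ determine what is left. This is due to Faben and Jerrum \cite{fj} for graphs; see Kazeminia and
Bulatov \cite{kb} for relational structures.

\paragraph{The size of a witness.}
Let $q$ be the domain size and $n$ the maximum arity. Young's interpolation proof yields a finite list of
instances that contains a witness to non-isomorphism, but the list involves powers of instances with
exponents up to $2q^\ell$, where $\ell$ may be as large as $2nq^{2n-1}$ \cite[Remark 1]{young}. For one
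function in characteristic 0, without domain weights, G\"obel's degree bound for permutation invariants
\cite{gobel} gives a witness with $O(q^{2n})$ constraints. For real symmetric matrices, Hordan, Derksen,
Petrache and Dym \cite{hdpd} proved an upper bound $O(q^3)$ and a lower bound $\Omega(q^2)$. Both of these
upper bounds allow loops and repeated constraints. For simple graphs, with real edge weights and positive
vertex weights, Grzesik, Kr\'al' and Pikhurko \cite{gkp} showed that $4q^2-q$ vertices suffice, improving
on \cite{ls08,book}. Their construction uses graphs with $\Omega(q^3)$ edges.

\paragraph{Our results.}
We answer both questions.
\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:lower}, informal]
Over any field, two domain-weighted constraint function sets have the same partition functions if and only
if they become isomorphic after merging twins, deleting elements of weight zero, and restricting to the
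fixed points of automorphisms whose order is the characteristic. If the partition functions differ, they
differ on an instance with $O(q^n)$ constraints. The order $q^n$ is optimal for each fixed $n\ge2$.
\end{theorem*}
The implied constant is absolute, and in particular does not depend on the number of functions.
Theorem~\ref{thm:simple} gives the same bound for simple instances. The exception is that of degenerate
binary functions, for which our simple witness has $O(q^{5/2})$ constraints.

The proof has three parts. Section~\ref{sec:tables} isolates one relabeling of the constraint functions
by a polynomial of degree $O(q^n)$. Section~\ref{sec:weights} does the same for the domain weights. Reading
a single weight can cost $q-1$ constraints, but we show that expensive weights need to be read only rarely,
so that the total cost is $O(q^2)$. Section~\ref{sec:instances} turns these polynomials into instances.
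Exactly one orbit of assignments survives, so there is no cancellation, in any characteristic.

Several ideas are borrowed. Summing an indicator polynomial over an orbit, and fixing the multiset of a row
before its entries, both appear in \cite{hdpd}. Our lower bound adapts their construction from cycles of
coprime lengths to higher arity. The use of a uniquely colorable graph to align variables comes from
\cite{gkp}, and replacing edges by paths is the connector idea of \cite{ls09}. Lemma~\ref{lem:rank} uses the
transform behind the linear versions of Kneser's theorem \cite{hlx,mz}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\ff$ is an arbitrary field, $[q]=\{1,\dots,q\}$, and $S_q$ is the symmetric group on $[q]$.

\paragraph{Domain-weighted \#CSP.}
A \emph{constraint function set} $\fc$ is a finite indexed family of functions $F_j:V(\fc)^{n_j}\to\ff$,
with $n_j\ge1$, on a finite and possibly empty domain $V(\fc)$. A \emph{weighted set} is a pair
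$(\fc,\alpha)$ with $\alpha\in\ff^{V(\fc)}$. Two sets are \emph{compatible} if they have the same index set
and the same arities. For a map $\phi:V\to V(\fc)$, write $\fc\circ\phi$ for the family of functions
$\vv\mapsto F_j(\phi(\vv))$ on the domain $V$. An \emph{isomorphism} from $(\fc,\alpha)$ to $(\gc,\beta)$ is
a bijection $\pi$ with $\gc\circ\pi=\fc$ and $\beta\circ\pi=\alpha$. We write $\aut(\fc,\alpha)$ for the
automorphism group, and $\aut(\fc)$ when the weights are ignored.

\begin{definition}[Instance, $Z_{\fc,\alpha}$, witness]
An \emph{instance} $K$ consists of a finite set $V$ of variables and a multiset of \emph{constraints}
$(j,\vv)$ with $\vv\in V^{n_j}$. Its \emph{size} is the number of constraints. Its \emph{partition function} is
\[
Z_{\fc,\alpha}(K)=\sum_{\phi:V\to V(\fc)}\ \prod_{v\in V}\alpha_{\phi(v)}\prod_{(j,\vv)}F_j(\phi(\vv)).
\]
It is a \emph{witness} for compatible $(\fc,\alpha)$ and $(\gc,\beta)$ if
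$Z_{\fc,\alpha}(K)\ne Z_{\gc,\beta}(K)$. It is \emph{loopless} if no constraint repeats a variable, and
\emph{simple} if, in addition, no two constraints of arity at least 2 have the same set of variables.
\end{definition}
Unlike the definition in \cite{young}, ours lets a simple instance repeat unary constraints. This is
necessary: the unary functions $(0,2)$ and $(1,1)$, with unit weights, cannot be distinguished otherwise.

A \emph{slice} of $\fc$ is a unary function obtained from some $F_j$ by fixing all but one of its
arguments. The $n_j-1$ fixed values are its \emph{parameters}. Two domain elements are \emph{twins} if every
slice takes the same value on both.

\begin{definition}[Reduced form]
A weighted set $(\fc,\alpha)$ is \emph{reduced} if it has no two distinct twins, no weight is zero, and
$|\aut(\fc,\alpha)|$ is nonzero in $\ff$. A \emph{reduced form} of a weighted set is a reduced set obtained
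from it by a sequence of the following operations.
\begin{enumerate}
\item Merge two twins and add their weights.
\item Delete an element of weight zero.
\item If $\chr\ff=p>0$, restrict the domain to the fixed points of some $\sigma\in\aut(\fc,\alpha)$ of
order $p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduce}
Every weighted set has a reduced form, and has the same partition functions as each of its reduced forms.
\end{lemma}
\begin{proof}
Each operation shrinks the domain. If a set is not reduced, then some operation applies, by Cauchy's theorem
in the third case. The first two operations clearly preserve $Z$. For the third, $\phi\mapsto\sigma\circ\phi$
preserves the summands of $Z$. Its orbits of size $p$ contribute zero, and its fixed points are the
assignments into the fixed points of $\sigma$.
\end{proof}

We can now state the results precisely.

\begin{theorem}\label{thm:main}
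Let $\ff$ be any field and $q,n\ge2$. Let $(\fc,\alpha)$ and $(\gc,\beta)$ be compatible weighted sets with
domain sizes at most $q$ and arities at most $n$, and choose a reduced form of each. The following are
equivalent.
\begin{enumerate}
\item[(i)] $Z_{\fc,\alpha}(K)=Z_{\gc,\beta}(K)$ for every instance $K$.
\item[(ii)] $Z_{\fc,\alpha}(K)=Z_{\gc,\beta}(K)$ for every loopless instance $K$ of size at most $70q^n$.
\item[(iii)] The two reduced forms are isomorphic.
\end{enumerate}
In particular, the reduced form of a weighted set is unique up to isomorphism.
\end{theorem}

Suppose that all weights are 1 and that $\chr\ff$ is 0 or exceeds $q$. Then merging twins already gives the
reduced form, and its weights record the sizes of the twin classes. So (iii) says that $\fc\cong\gc$, and we
recover \cite[Theorem 1]{young} for these fields. The threshold is exact: if $\chr\ff=p\le q$, the constant
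functions 0 and 1 on $p$ elements have the same partition functions.

Call a weighted set with arities at most 2 \emph{nondegenerate} if the bilinear form
$\langle f,g\rangle=\sum_i\alpha_if(i)g(i)$ is nondegenerate on the span of the rows and columns of its
binary functions. If $\ff\subseteq\mathbb C$, the weights are positive, and the set is closed under complex
conjugation, then its reduced form is nondegenerate, because $\langle f,\bar f\rangle>0$ for $f\ne0$.

\begin{theorem}\label{thm:simple}
If the conditions of Theorem~\ref{thm:main} fail, then there is a simple witness of size
\begin{enumerate}
\item[(a)] at most $70q^n$, if $n\ge3$;
\item[(b)] at most $51q^2$, if $n=2$ and both reduced forms are nondegenerate;
\item[(c)] $O(q^{5/2})$, if $n=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $n\ge2$, and let $\ff$ be $\mathbb R$ or an algebraically closed field. For all large $q$ there are two
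$n$-ary functions on a domain of size at most $q$, with unit weights, that have a witness, but none of size
less than $(1-o(1))(q/n)^n$. Over $\mathbb R$ they can be chosen symmetric, with values in $[0,1]$.
\end{theorem}

\paragraph{Isolating polynomials.}
A polynomial \emph{isolates} a point $\xi$ in a finite set $X\subseteq\ff^N$ if $\xi$ is the only point of
$X$ at which it is nonzero. Our sets will be orbits of groups that permute coordinates. If one point of such
an orbit can be isolated, then so can every other, by permuting the indeterminates.

We build these polynomials one factor at a time. We keep track of the set $S$ of \emph{survivors}, the group
elements $\pi$ such that the product so far is nonzero at $\xi\circ\pi$. Suppose that a coordinate $x$ takes
$s\le q$ values on the survivors. A \emph{greedy step} on $x$ chooses the value taken by the fewest
survivors, and multiplies by $x-c$ for each of the other $s-1$ values $c$. Afterwards $x$ is constant on the
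survivors.

\begin{lemma}\label{lem:greedy}
Let $q\ge2$. If a sequence of steps, greedy or not, shrinks the set of survivors from $S_0$ to
$S_1\neq\varnothing$, then its greedy steps use at most $(q-1)\log_q(|S_0|/|S_1|)$ factors.
\end{lemma}
\begin{proof}
A greedy step with $s$ values divides the number of survivors by at least $s$. By concavity,
$s-1\le(q-1)\log_qs$ for $1\le s\le q$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $X\ne\varnothing$ and $Y$ be finite subsets of $\ff^N$. Suppose we are given polynomials isolating each
point of $X$ in $X$, and each point of $Y$ in $Y$. Then some point is isolated in $X\cup Y$ by a product of at
most two of these polynomials and at most one factor $x-c$, with $x$ a coordinate.
\end{lemma}
\begin{proof}
Let $P$ isolate $\xi$ in $X$. If $P$ vanishes on $Y\setminus\{\xi\}$, we are done. Otherwise take
$\eta\in Y\setminus\{\xi\}$ with $P(\eta)\ne0$. Multiply $P$ by the polynomial isolating $\eta$ in $Y$, and by
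a factor $x-c$ that vanishes at $\xi$ but not at $\eta$.
\end{proof}

Extending the field changes neither partition functions nor reduced forms. So in
Sections~\ref{sec:tables}--\ref{sec:instances} we assume that $\ff$ is infinite.

\section{Isolating the Constraint Functions}
\label{sec:tables}

Let $q\ge2$. View $H:[q]^n\to\ff$ as a point with coordinates $x_{\va}$, for $\va\in[q]^n$. Its \emph{orbit}
is $\{H\circ\pi\mid\pi\in S_q\}$. If every coordinate took at most $q$ values on the orbit, greedy steps would
isolate a point in degree at most $(q-1)\log_qq!\le q(q-1)$. But a coordinate can take $q^n$ values, and the
work lies in reducing this number.

\subsection{The Binary Case}

\begin{proposition}\label{prop:binary}
Every $H:[q]^2\to\ff$ is isolated in its orbit by a polynomial of total degree at most $3q(q-1)$, whose degree
in each indeterminate is at most $3(q-1)$.
\end{proposition}
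\begin{proof}
Start with $S=S_q$. We maintain a partition of $[q]$ into row classes and another into column classes, both
initially trivial, such that
\begin{equation}\label{eq:inv}
\text{for every class $B$ of either partition, the set $\pi(B)$ is the same for all $\pi\in S$.}
\end{equation}
For a row class $R$ and a column class $C$, call the block $R\times C$ \emph{settled} if all its coordinates
are constant on $S$. As long as some block $R\times C$ is unsettled, perform the following round. We describe
it for $|R|\le|C|$; otherwise exchange the roles of rows and columns.

\emph{Step 1: split $R$.} For $a\in R$ and $\pi\in S$, let $A_a(\pi)=\{H(\pi a,\pi b)\mid b\in C\}$. By
\eqref{eq:inv}, this set depends only on $\pi(a)$. Fix $\pi_0\in S$, let $A$ be a largest one among the sets
$A_a(\pi_0)$, and put
\[
k=|A|,\qquad R'=\{a\in R\mid A_a(\pi_0)\subseteq A\}.
\]
For each $a\in R\setminus R'$, choose $b\in C$ with $H(\pi_0a,\pi_0b)\notin A$, and multiply by
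$\prod_{c\in A}(x_{ab}-c)$. Then $\pi_0$ survives. Every survivor $\pi$ has $A_a(\pi)\not\subseteq A$ for all
$a\in R\setminus R'$. So it maps $R\setminus R'$ into, and hence onto, $\pi_0(R\setminus R')$. Replace $R$ by
$R'$ and, if nonempty, $R\setminus R'$. This preserves \eqref{eq:inv}.

\emph{Step 2: settle $R'\times C$.} The coordinates in $R'\times C$ now take values in $A$, and $k\le q$.
Perform a greedy step on each.

\emph{Step 3: split $C$.} For $b\in C$, the set $B_b=\{H(\pi a,\pi b)\mid a\in R'\}$ is now the same for all
$\pi\in S$. Partition $C$ according to $B_b$. Since $B_b$ is determined by $\pi(b)$, this preserves
\eqref{eq:inv}.

A round that changes neither partition has $R'=R$ and settles $R\times C$. Therefore the process ends, and then
all survivors give the same point of the orbit. It remains to bound the degrees.

In a given round, let $C_0$ be a largest part of $C$ after Step 3, and let $s=|C\setminus C_0|$. For any
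survivor $\pi$, some row $a\in R'$ has $A_a(\pi)=A$. The entries of this row in the columns of $C_0$ all lie in
one set $B_b$, which has at most $|R'|$ elements. The row has $s$ other entries in $C$. Hence
\begin{equation}\label{eq:k}
k\le|R'|+s.
\end{equation}
Let $\Phi$ count the unordered pairs that lie in a common class, summed over both partitions. Initially
$\Phi=q(q-1)$. Step 3 separates each element of $C$ from at least $s$ others, so the round decreases $\Phi$ by
at least $|R'||R\setminus R'|+s|C|/2$. By \eqref{eq:k}, Step 1 has degree
\[
k|R\setminus R'|\le|R'||R\setminus R'|+s|C|,
\]
which is at most twice that decrease. So Step 1 contributes at most $2q(q-1)$ over all rounds. By
Lemma~\ref{lem:greedy}, Step 2 contributes at most $q(q-1)$.

Finally, fix $(a,b)$. When Step 1 uses $x_{ab}$ with degree $k$, the round decreases the sum of the sizes of the
row class of $a$ and the column class of $b$ by at least $|R'|+s\ge k$. Such uses therefore total at most
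$2(q-1)$. At most one greedy step on $x_{ab}$ is nontrivial, and it adds at most $q-1$.
\end{proof}

\subsection{The General Case}

\begin{proposition}\label{prop:general}
For $n\ge2$, every $H:[q]^n\to\ff$ is isolated in its orbit by a polynomial of degree at most $3q^n-q$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:binary} covers $n=2$. For $n\ge3$ and $\va\in[q]^{n-1}$, let
$\chi_{\va}(t)=\prod_{b\in[q]}(t-H(\va,b))$. Choose $\lambda\in\ff$ at which distinct polynomials among the
$\chi_{\va}$ take distinct values, and put $H'(\va)=\chi_{\va}(\lambda)$. By induction, a polynomial of degree
at most $3q^{n-1}-q$ isolates $H'$ in its orbit. Substitute $\prod_b(\lambda-x_{\va b})$ for its indeterminate
$x_{\va}$.

The result is nonzero at $H\circ\pi$ exactly when $H'\circ\pi=H'$. For such $\pi$ we have
$\chi_{\pi(\va)}=\chi_{\va}$, so $H(\pi\va,\pi b)$ is a root of $\chi_{\va}$. Thus each coordinate takes at most
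$q$ values on the survivors, and greedy steps finish the isolation. The total degree is at most
$q(3q^{n-1}-q)+q(q-1)=3q^n-q$.
\end{proof}

The same bounds hold for a set $\fc$ on $[q]$ with arities at most $n$, viewed as a point with coordinates
$x_{j,\va}$. Indeed, put
\[
H(a_1,\dots,a_n)=\sum_j\lambda_jF_j(a_1,\dots,a_{n_j}),
\]
where the $\lambda_j$ are chosen so that this linear combination is injective on the finitely many value
vectors that occur. Then $H\circ\pi=H$ if and only if $\fc\circ\pi=\fc$, and the coordinates of $H$ are linear in
those of $\fc$. For $n=2$, the bound $3(q-1)$ applies to each coordinate of a binary function.

\section{Isolating the Domain Weights}
\label{sec:weights}

In this section $\fc$ is a twin-free set on $[q]$, with $q\ge2$. For spaces $M,T$ of functions, $MT$ denotes the
span of the pointwise products. Let $E_d\subseteq\ff^q$ be the span of all products of at most $d$ slices of
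$\fc$, including the empty product 1. Let $\delta_u$ be the indicator function of $u\in[q]$. Define the
\emph{cost} of $u$ by
\[
d(u)=\min\{d\mid\delta_u\in E_d\}.
\]
For each $u'\ne u$ some slice $f$ has $f(u)\neq f(u')$. The product of the corresponding functions $f-f(u')$ is
a nonzero multiple of $\delta_u$, so $d(u)\le q-1$. In Section~\ref{sec:instances}, each use of the weight of
$u$ will take at most $d(u)$ constraints. The next lemma says that the slices have small rank on the expensive
elements.

\begin{lemma}\label{lem:rank}
Let $A_d=\{u\mid d(u)>d\}$, and let $t_d$ be the dimension of the restriction of $E_1$ to $A_d$. Then
$\sum_{d\ge0}t_d\le4q$.
\end{lemma}
\begin{proof}
Let $N_d=E_d^\perp$, for the standard bilinear form on $\ff^q$. Then $A_d$ is the union of the supports of the
vectors in $N_d$, and $N_dE_1\subseteq N_{d-1}$ for $d\geq1$. We claim that
\begin{equation}\label{eq:drop}
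\dim N_{d-2}\ge\dim N_d+t_d\qquad\text{for }d\ge2.
\end{equation}
Summing over $d$ gives $\sum_{d\ge2}t_d\le2q$, and the lemma follows because $t_0,t_1\le q$.

To prove \eqref{eq:drop} we may assume $A_d\ne\varnothing$. Work in $\ff^{A_d}$, extending vectors by zero when
necessary. Put $N=N_d$ and $E=E_1|_{A_d}$. Consider the pairs $(M,T)$ of subspaces with
\[
N\subseteq M,\qquad 1\in T,\qquad MT\subseteq NE,\qquad \dim M+\dim T=\dim N+t_d.
\]
One such pair is $(N,E)$. Choose one with $\dim T$ minimal. If $e\in M$ has no zero coordinate, then
$(M+eT,\ T\cap e^{-1}M)$ is another such pair, since its product lies in $MT$ and its dimensions have the same
sum. By minimality, $eT\subseteq M$. As $\ff$ is infinite and no coordinate vanishes on all of $M$, such vectors
$e$ span $M$. Hence $MT\subseteq M$.

The algebra generated by $T$ consists of all functions that are constant on the parts of some partition of
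$A_d$. This partition has $c\ge\dim T$ parts. So $M=M_1\oplus\dots\oplus M_c$, where $M_i\ne0$ is supported on
the $i$th part. Suppose that $M_iE=M_i$. Since $E$ generates the algebra $\ff^{A_d}$, the space $M_i$ then
contains some $\delta_u$. This is impossible, because $M\subseteq NE\subseteq N_{d-1}$ is orthogonal to the
constant function. Thus $M_iE\supsetneq M_i$ for every $i$. The spaces $M_iE$ have disjoint supports and lie in
$N_{d-2}$, so
\[
\dim N_{d-2}\ge\dim M+c\ge\dim M+\dim T=\dim N_d+t_d.\qedhere
\]
\end{proof}

The \emph{cost} of a polynomial in $y_1,\dots,y_q$ is its degree when $y_u$ is given degree $d(u)$.
Automorphisms of $\fc$ permute the slices, so they preserve costs.

\begin{proposition}\label{prop:weights}
Every $\gamma\in\ff^q$ is isolated in $\{\gamma\circ\pi\mid\pi\in\aut(\fc)\}$ by a polynomial of cost at most
$4q(q-1)$.
\end{proposition}
\begin{proof}
Let $\Gamma=\aut(\fc)$, and let $\Gamma_d$ be the pointwise stabilizer of $A_d$. Choose $B\subseteq A_d$ of
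size $t_d$ such that every member of $E_1$ that vanishes on $B$ vanishes on $A_d$. If $\pi\in\Gamma$ fixes $B$
pointwise, then for each slice $f$ the function $f\circ\pi-f\in E_1$ vanishes on $A_d$. Since $\fc$ is
twin-free, $\pi\in\Gamma_d$. Hence $|\Gamma:\Gamma_d|\le q^{t_d}$.

Starting from $S=\Gamma$, perform a greedy step on each $y_u$, in order of decreasing $d(u)$. Each coordinate
takes at most $q$ values, and the resulting product isolates a point. Once the elements of $A_d$ have been
processed, $S$ is a nonempty union of cosets $\pi\Gamma_d$. By Lemma~\ref{lem:greedy}, at most $(q-1)t_d$
factors involve elements of $A_d$. An element $u$ lies in $A_d$ for exactly $d(u)$ values of $d\ge0$. So the
cost is at most $(q-1)\sum_dt_d\le4q(q-1)$.
\end{proof}

\section{The Witness Instances}
\label{sec:instances}

By Lemma~\ref{lem:reduce}, (iii) implies (i) in Theorem~\ref{thm:main}, and (i) trivially implies (ii). To prove
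Theorems \ref{thm:main} and \ref{thm:simple}, it remains to find small witnesses for two non-isomorphic reduced
sets $(\fc,\alpha)$ and $(\gc,\beta)$. We may take $q$ to be the larger of their domain sizes. If $q\le1$, then a
single variable, or a single constraint on distinct variables, is a witness. So assume $q\ge2$.

\subsection{From Polynomials to Instances}
\label{sec:anchors}

We may assume that there is at most one function of each arity. To arrange this, replace the functions of each
arity by one linear combination that is injective on the value vectors occurring in $\fc$ or $\gc$. Twins and
isomorphisms do not change. A witness for the new sets expands into a linear combination of instances for the
old sets, with the same tuples of variables, and one of these is a witness.

Consider the points $\hc\circ\pi$, where $\hc\in\{\fc,\gc\}$ and $\pi:[q]\to V(\hc)$ is a bijection. They form
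one or two orbits. By Section~\ref{sec:tables} and Lemma~\ref{lem:two}, a polynomial $P$ of degree at most
$6q^n$ isolates one of these points. After exchanging the two sets and relabeling if necessary, we have
$V(\fc)=[q]$ and
\begin{equation}\label{eq:P}
P(\hc\circ\pi)\ne0\iff\hc\circ\pi=\fc .
\end{equation}
If $n=2$, then $P$ has degree at most $6q$ in each binary coordinate. For any $n$, a coordinate of arity $m$
takes at most $2q^m$ values on our points. Reducing modulo the univariate polynomial with these roots increases
no degree, so we may also assume that $P$ has degree less than $2q^m$ in that coordinate.

Now let $V$ be a set of variables with a surjective \emph{type} map $\tau:V\to[q]$. Take an indeterminate
$X_{j,\vv}$ for each possible constraint on $V$, so that monomials are instances. A polynomial is evaluated at an
assignment $\phi:V\to V(\hc)$ by substituting the entries of $\hc\circ\phi$. Call $\phi$ \emph{exact} if
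$\phi=\pi\circ\tau$ for a bijection $\pi$ with $\hc\circ\pi=\fc$. In that case $\hc\circ\phi=\fc\circ\tau$, so
any polynomial takes the same value at all exact assignments.

Let $f$ be a slice of $F_j$. \emph{Helpers} for $f$ are a tuple $\vh$ of $n_j-1$ variables in $V$ whose types are
the parameters of $f$. Write $X_f(w;\vh)$ for the constraint that applies function $j$ to $\vh$, with the
variable $w$ inserted in the free position. If $\hc\circ\pi=\fc$ and $\phi$ agrees with $\pi\circ\tau$ on $\vh$,
then
\begin{equation}\label{eq:slice}
X_f(w;\vh)\text{ evaluates to }f(\pi^{-1}\phi(w)).
\end{equation}

\begin{definition}[Anchor, probe]
An \emph{anchor} is a polynomial that, for both choices of $\hc$, is nonzero at precisely the exact assignments.
A \emph{probe} for $u\in[q]$ is obtained by writing $\delta_u$ as a linear combination of products of at most
$d(u)$ slices, and replacing each occurrence of a slice $f$ by $X_f(w;\vh)$. Here $w$ is one new variable, and
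the helpers may be chosen separately for each occurrence.
\end{definition}

\begin{lemma}\label{lem:anchor}
Fix an anchor, and a probe for each $u\in[q]$. Then there is a witness that is the product of a monomial of the
anchor and monomials of several copies of the probes, each copy with its own new variable. The probes contribute
at most $8q^2$ constraints.
\end{lemma}
\begin{proof}
The sets $Y_\fc=\{\alpha\circ\pi\mid\fc\circ\pi=\fc\}$ and $Y_\gc=\{\beta\circ\pi\mid\gc\circ\pi=\fc\}$, with
$\pi$ bijective, are orbits of $\aut(\fc)$, except that $Y_\gc$ may be empty. They are disjoint, since the
weighted sets are not isomorphic. By Proposition~\ref{prop:weights} and Lemma~\ref{lem:two}, a polynomial $Q$ of
cost at most $8q(q-1)+q-1\le8q^2$ isolates some $\gamma$ in $Y_\fc\cup Y_\gc$.

In each monomial of $Q$, replace each factor $y_u$ by a new copy of the probe for $u$, and multiply by the
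anchor. This gives a linear combination $\mathbf K$ of instances of the stated form. Extend $Z$ linearly, and let
$\kappa\ne0$ be the value of the anchor at exact assignments. If $V$ has the exact assignment $\pi\circ\tau$,
then by \eqref{eq:slice} the weighted sum over the new variable of a probe for $u$ equals the weight of $\pi(u)$.
Therefore
\[
Z_{\fc,\alpha}(\mathbf K)=\kappa\sum_{\pi:\,\fc\circ\pi=\fc}Q(\alpha\circ\pi)\prod_{v\in V}\alpha_{\pi\tau(v)}
=\begin{cases}
\kappa\,|\aut(\fc,\alpha)|\,Q(\gamma)\prod_{v\in V}\gamma_{\tau(v)}&\text{if }\gamma\in Y_\fc,\\
0&\text{otherwise.}
\end{cases}
\]
The same formula holds for $(\gc,\beta)$ and $Y_\gc$. Both weighted sets are reduced, so exactly one of the two
values is nonzero. Hence some instance in $\mathbf K$ is a witness.
\end{proof}

All our anchors use the following construction. Let $V$ contain the \emph{grid} $[q]\times[L]$, where $(u,\ell)$
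has type $u$ and lies in \emph{layer} $\ell$. Let $\Lambda$ be the graph on the grid that joins $(u,1)$ to
$(u',1)$, and $(u,\ell)$ to $(u',\ell+1)$, whenever $u\ne u'$. It has at most $Lq^2$ edges, and each edge meets
fewer than $4q$ others. By induction on the layer, every proper coloring of $\Lambda$ with at most $q$ colors has
the form $\pi\circ\tau$ with $\pi$ injective.

For each edge $vv'$ of $\Lambda$, choose a slice $f$ with $f(\tau v)\ne f(\tau v')$, and helpers $\vh$. Let $P^*$
be a \emph{lift} of $P$, obtained by replacing each occurrence of $x_{j,\va}$ in each monomial by some
$X_{j,\vv}$, with $\vv$ in the grid and $\tau(\vv)=\va$. Put
\begin{equation}\label{eq:grid}
\Omega=P^*\prod_{vv'\in E(\Lambda)}\bigl(X_f(v;\vh)-X_f(v';\vh)\bigr).
\end{equation}
This is nonzero at exact assignments. Conversely, suppose it is nonzero at $\phi$. Whatever values the helpers
take, $\phi$ properly colors $\Lambda$. So on the grid $\phi=\pi\circ\tau$ for a bijection $\pi$, and
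\eqref{eq:P} gives $\hc\circ\pi=\fc$. In particular, if $V$ is the grid, then $\Omega$ is an anchor, and
Lemma~\ref{lem:anchor} gives a witness of size at most
\begin{equation}\label{eq:size}
Lq^2+6q^n+8q^2.
\end{equation}

\subsection{Proof of the Main Theorem}
\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:simple}(a)]
First let $n=2$, and take $L=3$. For each edge of $\Lambda$, choose the helper, if there is one, in a layer that
the edge does not meet. Lift each binary coordinate $(a,b)$ to $((a,1),(b,2))$. The resulting witness is
loopless, and by \eqref{eq:size} its size is at most $17q^2$.

Now let $n\ge3$, and take $L=20nq$. Divide the layers into five consecutive \emph{bands}, numbered
$0,\dots,4$, and index the layers of each band by the pairs $(i,c)\in[n]\times[4q]$. Properly color the edges of
$\Lambda$ with $4q$ colors. We choose the three kinds of non-unary constraints as follows.
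\begin{itemize}
\item Suppose an edge of $\Lambda$ has color $c$, and the first layer it meets is in band $g$. Take its $i$th
helper from layer $(i,c)$ of band $g+2$ modulo 5. A resulting constraint has an endpoint $v$ of the edge in some
band $b$, and all its helpers in band $b+1$ or all in band $b+2$, modulo 5. So its set of variables determines
$v$ and $c$, and hence the edge.
\item Lift a coordinate $\va$ of arity $m$ by taking the variable of type $a_i$ from a layer $(i,c_i)$ of band
0, for each $i\in[m]$. There are $(4q)^m\geq2q^m$ choices of $(c_1,\dots,c_m)$, so the occurrences of this
coordinate in a monomial of $P$ can be given different choices. The set of variables determines both $\va$ and the
choice.
\item In each monomial of a probe, take the $i$th helper of the $c$th factor from layer $(i,c)$ of band 0. This
is possible because $c\le q-1$.
\end{itemize}
Constraints of the first kind meet two bands, those of the second kind lie inside one band, and those of the
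third kind contain a new variable. So the witness is simple. Since $n\le3q^{n-3}$, its size is at most
$20nq^3+6q^n+8q^2\le70q^n$.
\end{proof}

\subsection{Simple Instances in the Binary Case}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(b)]
Here we use the two reduced sets as given, without combining functions of equal arity. Let $(W_a)$ list the
binary functions of $\fc$ and their transposes, as matrices. Let $U$ be the span of all their columns, and let
$D=\operatorname{diag}(\alpha)$. Define $\fc'$ to consist of the unary functions of $\fc$ and all matrices
\[
M_{ab}=W_aDW_b,\qquad M_{abc}=W_aDW_bDW_c .
\]
Define $\gc'$ in the same way from $\beta$ and the corresponding matrices $\widetilde W_a$ of $\gc$.

The rows of $W_a$ lie in $U$, and by nondegeneracy every linear functional on $U$ is $\langle\cdot,g\rangle$ for
some $g\in U$. So $W_aDU$ is the whole column space of $W_a$. It follows that the columns of the matrices
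$M_{ab}$ span $U$. In particular, twins in $\fc'$ are twins in $\fc$, so $\fc'$ is twin-free. The same statements
hold for $\gc$.

Every isomorphism from $(\fc',\alpha)$ to $(\gc',\beta)$ is an isomorphism from $(\fc,\alpha)$ to $(\gc,\beta)$.
To see this, relabel so that it is the identity. The two sets then have the same unary functions, the same $D$,
the same matrices $M_{ab}$ and $M_{abc}$, and hence the same $U$. Thus $(W_a-\widetilde W_a)DM_{bc}=0$ for all
$a,b,c$. The rows of $W_a-\widetilde W_a$ lie in $U$ and are orthogonal to $U$, so they vanish.

This argument also applies to automorphisms. Hence $(\fc',\alpha)$ and $(\gc',\beta)$ are reduced and
non-isomorphic. By Section~\ref{sec:mainproof} they have a loopless witness of size at most $17q^2$. Replace each
binary constraint by the path of length two or three that defines it, with new internal variables. This preserves
both partition functions and gives a simple instance of size at most $51q^2$.
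\end{proof}

Without nondegeneracy, paths may carry no information. We use $O(\sqrt q)$ layers instead, and keep the helpers
outside the grid.

\begin{proof}[Proof of Theorem~\ref{thm:simple}(c)]
Return to the setting of Section~\ref{sec:anchors}. If there is no binary function, every instance is simple.
Otherwise let $W$ be the binary function of $\fc$, and for $u\ne u'$ put
\[
\Delta(u,u')=\{r\in[q]\mid W(u,r)\ne W(u',r)\text{ or }W(r,u)\ne W(r,u')\}.
\]
Any $r\in\Delta(u,u')$ is the parameter of a slice that separates $u$ from $u'$. If $\Delta(u,u')$ is empty, the
unary function separates them, and we use it without a helper. For each $r$ that lies in one of these sets, let
$m(r)$ be the least size of such a set containing $r$. A \emph{pool} consists of $\lceil4q/m(r)\rceil$ variables
of type $r$, for every such $r$. For each nonempty $\Delta(u,u')$, a pool has at least $4q$ variables with types
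in $\Delta(u,u')$. Also, the sum of $m(\tau w)$ over the variables $w$ of a pool is at most $5q^2$.

\emph{The grid.} Take $L=2\lceil\sqrt{6q}\rceil\ge8$, and add two pools to the grid. Reserve layers $1,2$ for the
first pool and layers $L-1,L$ for the second. Each edge of $\Lambda$ avoids the reserved layers of at least one
pool. Take its helper from such a pool, greedily, so that edges that meet have different helpers. Lift the
occurrences of a binary coordinate $(a,b)$ in a monomial of $P$ to distinct pairs $((a,\ell),(b,\ell'))$ with
$\ell\le L/2<\ell'$. There are at least $6q$ such pairs. If the polynomial $\Omega$ of \eqref{eq:grid} is nonzero
at $\phi$, then $\phi=\pi\circ\tau$ on the grid, with $\hc\circ\pi=\fc$.

\emph{The pools.} We add factors that force $\phi=\pi\circ\tau$ on the first pool; the second is treated in the
same way. Let $w$ be a pool variable of type $r$, and choose $\Delta(a,a')\ni r$ of size $m(r)$. Multiply by the
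difference of the binary constraints on $((a,1),w)$ and $((a',1),w)$, with the arguments reversed if
$W(a,r)=W(a',r)$. This forces $\pi^{-1}\phi(w)\in\Delta(a,a')$. For each $r'\in\Delta(a,a')\setminus\{r\}$,
multiply also by
\begin{equation}\label{eq:pin}
X_f(w;\vh)-f(r'),\qquad\text{where $f$ is a slice with }f(r)\ne f(r').
\end{equation}
These $m(r)-1$ factors can be given distinct helpers. If $|\Delta(r,r')|\ge m(r)$, use layer 2. If
$0<|\Delta(r,r')|<m(r)$, use the same pool; the type $s$ of the helper then satisfies $m(s)<m(r)$. By
\eqref{eq:slice} and induction on $m(r)$, the new factors force $\phi(w)=\pi(r)$. They are nonzero at exact
assignments, and there are at most $10q^2$ of them over both pools.

\emph{The probes.} Order the monomials in the slices by degree and then lexicographically. Call a monomial
\emph{standard} if, as a function on $[q]$, it is not a linear combination of earlier ones. There are $q$ standard
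monomials, those of degree at most $d$ span $E_d$, and their divisors are standard. At most $q-1$ of them are
positive powers of a single slice, so their least common multiple has degree at most $q-1$. For each factor of
this least common multiple that is a slice of $W$, counted with multiplicity, add a variable $w$ whose type $r$
is the parameter of that slice. Force $\phi(w)=\pi(r)$ by the factors \eqref{eq:pin} for all $r'\ne r$, with
distinct helpers from the first pool. This adds at most $q^2$ factors, and the whole product is now an anchor.
Write each $\delta_u$ in terms of standard monomials. The variables just added supply distinct helpers for the
factors of each monomial.

By these choices, no pair of variables occurs in two constraints of the witness given by
Lemma~\ref{lem:anchor}. The witness is therefore simple, and its size is at most
$(L+6+10+1+8)q^2=O(q^{5/2})$.
\end{proof}

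\section{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the prime number theorem, there are distinct primes $m_1,\dots,m_n\le q/n$, different from $\chr\ff$, whose
product $N$ is $(1-o(1))(q/n)^n$. Let the domain be the disjoint union of the groups $\mathbb Z/m_i$.

Over $\mathbb R$, define a symmetric function $F_\theta$ as follows. If its arguments consist of one element
$x_i$ of each $\mathbb Z/m_i$, in any order, then its value is
\[
\frac12+\frac12\cos\Bigl(\theta+2\pi\sum_{i=1}^n\frac{x_i}{m_i}\Bigr).
\]
Otherwise its value is 0. The partition function of an instance of size $s$ is a trigonometric polynomial in
$\theta$ of degree at most $s$. Adding $2\pi/m_i$ to $\theta$ only relabels the domain, so this polynomial has
period $2\pi/N$. It is therefore constant if $s<N$. However, $F_0$ takes the value 1 and $F_{\pi/N}$ does not. So
these two functions are not isomorphic, and they have a witness by Theorem~\ref{thm:main}.

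Over an algebraically closed field, let $\zeta_i$ be a primitive $m_i$th root of unity. Put
$F(\vx)=\prod_i\zeta_i^{x_i}$ if $x_i\in\mathbb Z/m_i$ for every $i$, and $F(\vx)=0$ otherwise. Since
$\zeta_iF\cong F$, the partition function $Z$ of an instance of size $s$ satisfies $Z=\zeta_i^sZ$ for all $i$.
So $Z=0$ when $0<s<N$, and no instance of size less than $N$ distinguishes $F$ from the zero function on the same
domain. On the other hand, $N$ copies of one constraint on $n$ distinct variables give $Z=N\ne0$.
\end{proof}

\begin{corollary}
Let $W$ be a graphon with at most $q$ steps, $q\ge2$. If a graphon $W'$ has the same density as $W$ of every
simple graph with at most $51q^2$ edges, then $W'$ is weakly isomorphic to $W$. For some $W$, graphs with
$(1-o(1))q^2/4$ edges are necessary.
\end{corollary}
\begin{proof}
By \cite[Lemma 2]{gkp}, which follows \cite[Proposition 14.44]{book}, there is a linear combination of simple
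graphs with $2q(q+1)$ edges whose density vanishes exactly on the graphons that are weakly isomorphic to one with
at most $q$ steps. So we may assume that $W'$ has at most $q$ steps. Both graphons are then real symmetric
matrices with positive weights, and densities are partition functions. By Theorem~\ref{thm:simple}(b), all their
densities agree. The lower bound is the real case of Theorem~\ref{thm:lower} with $n=2$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that three elementary operations account for all equalities between \#CSP partition
functions, over every field. Together with Theorem~\ref{thm:lower}, it determines the worst-case size of a
smallest witness, up to a constant factor, for each fixed arity $n\ge2$.

Two gaps remain. For simple instances over degenerate binary functions, we place the worst case only between
$\Omega(q^2)$ and $O(q^{5/2})$. We expect the lower bound to be correct. Every part of our construction has size
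$O(q^2)$ except the graph $\Lambda$ that aligns the layers. Also, the constants in our upper and lower bounds
differ by a factor of order $n^n$, so the optimal size is open when the arity grows with the domain.

\end{document}
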